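\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MCdg}{MC_{dg}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\calgp}{\mathbf{cuAlg}_\varnothing}
\newcommand{\ccogp}{\mathbf{cuCog}_*}

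\begin{document}
\title{Global Koszul duality over any field, and ranked dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extended bar-cobar adjunction is a Quillen equivalence between curved coalgebras and curved algebras over an arbitrary field, for both integer and periodic gradings. Booth and Lazarev proved this for integer gradings over a perfect field. We characterise the weak equivalences of algebras by twisted modules, and those of coalgebras by simple comodules. In the setting of Booth and Lazarev we then identify the homotopy theory itself: it is that of pretriangulated dg categories equipped with a notion of rank. The main tool is a rank-preserving Jordan--H\"older theorem for twisted modules over a cobar construction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Koszul duality compares the homotopy theory of algebras with that of coalgebras. For Lie algebras it originates with Quillen \cite{Qui} and was given its modern form by Hinich \cite{Hin}. The associative theory is due to Lef\`evre-Hasegawa \cite{Lef} and Positselski \cite{Pos}. All of these equivalences concern conilpotent coalgebras. Holstein and Lazarev \cite{HL} allowed pointed coalgebras, which correspond to dg categories.

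Booth and Lazarev \cite{BL} removed the restriction altogether, building on the extended bar construction of \cite{AJ,GL}. Their \emph{global Koszul duality} is a Quillen equivalence between all curved coalgebras and all curved algebras, whose weak equivalences are called Maurer--Cartan (MC) equivalences. It has been applied to Hochschild cohomology of the second kind \cite{GHLR}, and there is a cocommutative analogue over algebraically closed fields \cite{MW}. Three issues remain.
\begin{enumerate}
\item The ground field is assumed perfect, so that semisimple algebras are separable, and the theorem is proved for $\Z$-gradings. The $\Z/2$-gradings needed for matrix factorisations are discussed in remarks in \cite{BL}, and are allowed in \cite{GHLR} over perfect fields of characteristic different from $2$.
\item MC equivalences are defined by testing against every object on the other side of the duality. An earlier version of \cite{BL} identified them with the II-Morita equivalences, the maps inducing an equivalence of compactly generated derived categories of the second kind. Antweiler, Holstein and Rasmussen pointed out that this is false, and \cite[\S9.2]{BL} now gives a necessary condition and a different sufficient one.
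\item The resulting homotopy theory contains that of dg categories as a coreflective subcategory \cite[\S12]{BL}, but this does not describe its other objects.
\end{enumerate}

We remove the hypotheses in (1), settle (2) in the same generality, and settle (3) in the whole setting of \cite{BL}. Write $\Tw(A)$ for the dg category of finitely generated twisted $A$-modules, and $\Tw_V(A)$ for the full subcategory of those with underlying graded module $V\otimes A$. Our results are the following.
\begin{enumerate}
\item[(A)] Over any field, with grading group $\Z$ or $\Z/2m$, curved coalgebras form a left proper combinatorial monoidal model category. Curved algebras form a right proper combinatorial model category enriched over it. The weak equivalences are the MC equivalences, and the bar-cobar adjunction is a Quillen equivalence (Theorem \ref{thm:model}).
\item[(B)] A map $A\to B$ of nonzero curved algebras is an MC equivalence if and only if $\Tw_V(\Delta\otimes A)\to\Tw_V(\Delta\otimes B)$ is a quasi-equivalence for every $V$ and every finite dimensional curved division algebra $\Delta$. There is a parallel description of the fibrations (Theorem \ref{thm:recognition}). A map of coalgebras is an MC equivalence if and only if it preserves $\Ext$ between simple comodules, and each simple comodule of the target can be assembled from comodules of the source without increasing its dimension. Here too coefficients in each $\Delta$ are allowed (Theorem \ref{thm:intrinsic}).
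\item[(C)] Over a perfect field, the $\infty$-category of nonzero $\Z$-graded curved algebras up to MC equivalence is equivalent to the $\infty$-category of \emph{ranked dg categories} (Theorem \ref{thm:ranked}).
\end{enumerate}

These statements are simplest for $\Z$-gradings over an algebraically closed field, where the only $\Delta$ is the field itself. A ranked dg category is then a pretriangulated dg category whose objects are labelled by nonzero elements of $\N[t^{\pm1}]$, compatibly with shifts and cones, and which has a zero object labelled $1+t$. Isomorphic objects may have different labels. The example is $\Tw(A)$, with $V\otimes A$ labelled by the graded dimension of $V$. Statement (C) says that every ranked dg category arises in this way, and that it determines $A$ together with all mapping spaces. Thus rank is exactly what MC equivalence records beyond the dg category of twisted modules. Forgetting it, we find that over any field the $\Z$-graded curved algebras up to II-Morita equivalence have the same homotopy theory as dg categories up to Morita equivalence (Corollary \ref{cor:morita}).

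The main new ingredient is Theorem \ref{thm:JH}. Positselski \cite[Theorem 6.7]{Pos} proved that modules over the cobar construction $\Omega C$ and comodules over $C$ have equivalent coderived categories. His equivalence gives no control over ranks. We prove that a finitely generated twisted $\Omega C$-module is \emph{isomorphic} to an iterated extension of simple comodules and contractible modules of rank two. The proof combines Cohn's theory of free ideal rings \cite{Cohn} with a slope reduction in the spirit of Moser's reduction of singularities of linear differential equations \cite{Mos}.

We take from \cite{BL} the definitions, the formal properties listed in Proposition \ref{prop:formal}, and the strategy of decomposing injections of coalgebras into square zero and semisimple steps. We use none of its homotopical theorems. Our classification has limits: over imperfect fields it describes only a localisation of the MC homotopy theory, and we do not prove it for periodic gradings. The description of cofibrations in (A) does not extend from fields to rings (Remark \ref{rem:ring}).

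\subsection{Organisation of the paper}
Section \ref{sec:bar} recalls the background. Section \ref{sec:lift} treats square zero extensions and the interval. Section \ref{sec:structure} reduces fibrations and equivalences of algebras to statements about division algebras. Section \ref{sec:cobar} proves the Jordan--H\"older theorem and deduces that the bar-cobar counit is an MC equivalence. Section \ref{sec:MC} describes MC equivalences of coalgebras, and Section \ref{sec:model} constructs the model structures. Section \ref{sec:ranked} proves the classification.

\subsection{Notation}
Throughout, $\kk$ is an arbitrary field and $G$ is $\Z$ or $\Z/2m$ with $m\geq1$. Vector spaces are cohomologically $G$-graded, ideals are graded, and the Koszul sign rule applies. Unadorned tensor products are over $\kk$. In Section \ref{sec:ranked} we take $G=\Z$.

\section{The bar-cobar adjunction}\label{sec:bar}

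In this section we fix conventions and recall the formal part of the theory.

\subsection{Curved (co)algebras}
A curved algebra is a graded algebra $A$ with a derivation $d$ of degree $1$ and an element $h\in A^2$ such that $dh=0$ and $d^2=[h,-]$. A morphism $(f,b):A\to B$ is a graded algebra map $f$ together with $b\in B^1$ such that $fd=(d+[b,-])f$ and $f(h)=h+db+b^2$. It is \emph{strict} if $b=0$. The twist $A^b=(A,d+[b,-],h+db+b^2)$ by any $b\in A^1$ is isomorphic to $A$. Every morphism becomes strict after twisting its target, and a surjection also becomes strict after twisting its source. We do this without comment. A \emph{curved ideal} is a two-sided ideal stable under $d$. A curved bimodule is a graded bimodule with a compatible differential satisfying $d^2n=hn-nh$.

A curved coalgebra $C$ is a graded coalgebra whose dual $C^*$ is a pseudocompact curved algebra. It is the union of its finite dimensional curved subcoalgebras. The convolution algebra $\Hom(C,A)=C^*\hat\otimes A$ is a curved algebra. Since injections can be made strict, pushouts along injections and transfinite composites of injections are computed on underlying vector spaces.

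We write $\calgp$ for curved algebras with an initial object $\varnothing$ adjoined, and $\ccogp$ for curved coalgebras with a final object $*$ adjoined. We call $\varnothing$, $*$ and the two zero objects \emph{degenerate}. A \emph{nonzero} curved (co)algebra means a nondegenerate object. We put $\Hom(C,A)=0$ if $C=0$ or $A=0$, and otherwise $\Hom(C,A)=\varnothing$ if $C=*$ or $A=\varnothing$. Also $0\otimes *=0$, and $C\otimes *=*$ for $C\neq0$. The set of MC elements of $A$ is $\MC(A)=\{x\in A^1:h+dx+x^2=0\}$.

\begin{prop}[{\cite[\S2, \S12.2]{BL}; see also \cite[\S4]{GL}, \cite[\S3]{HL}}]\label{prop:formal}\hfill
\begin{enumerate}
\item The categories $\calgp$ and $\ccogp$ are locally presentable.
\item There is an adjunction $\Omega\dashv\check B$ with $\calgp(\Omega C,A)\cong\MC\Hom(C,A)\cong\ccogp(C,\check BA)$. It exchanges $0$ with $\varnothing$, and $*$ with $0$.
\item The category $\ccogp$ is closed symmetric monoidal, and $\calgp$ is enriched, tensored and cotensored over it, with cotensor the convolution algebra. In particular $\Hom(C\otimes D,A)\cong\Hom(C,\Hom(D,A))$.
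\end{enumerate}
\end{prop}

The cited proofs are linear algebra over a field, and depend neither on perfectness nor on the choice of $G$. We need the following explicit descriptions.

For $C$ nonzero, choose $c_0\in C^0$ with counit $1$ and put $\bar C=C/\kk c_0$. Then $\Omega C$ is the tensor algebra on $\bar C[-1]$. Its differential and curvature are determined by requiring the projection $\tau:C\to\bar C[-1]\subset\Omega C$ to be an MC element. If $F_n$ is the span of the words of length at most $n$, then
\begin{equation}\label{eq:length}
dF_n\subset F_{n+1},\qquad h\in F_2.
\end{equation}
For $A$ nonzero, choose a complement $\bar A$ to $\kk1$. The graded algebra underlying $(\check BA)^*$ is the free pseudocompact algebra on $(\bar A[1])^*$, and the universal MC element is the projection $\check BA\to\bar A[1]\to A$.

\subsection{Maurer--Cartan dg categories}
If $N$ is a curved $(A,A')$-bimodule, $y\in\MC(A)$ and $x\in\MC(A')$, let ${}^yN^x$ be the complex $N$ with differential
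\[Dn=dn+yn-(-1)^{|n|}nx.\]
The dg category $\MCdg(A)$ has objects $\MC(A)$ and morphism complexes $\Hom(x,y)={}^yA^x$. A morphism $(f,b)$ acts on objects by $x\mapsto f(x)+b$. We let $\MCdg(\varnothing)$ be empty, and abbreviate $\MCdg\Hom(C,A)$ to $\MCdg(C,A)$.

A \emph{homotopy equivalence} in a dg category is a closed morphism of degree zero that is invertible in $H^0$. We use Tabuada's combinatorial model structure on dg categories \cite{Tab}; for periodic gradings see \cite[\S5]{Dyc}. Its weak equivalences are the quasi-equivalences. Its fibrations are the functors which are surjective on morphism complexes and are isofibrations on $H^0$. Acyclic fibrations are surjective on objects, and every dg category is fibrant.

\begin{defi}
A map $f$ in $\calgp$ is an \emph{MC equivalence} (resp.\ a \emph{strong fibration}) if $\MCdg(C,f)$ is a quasi-equivalence (resp.\ a fibration) for all $C\in\ccogp$. A map $g$ in $\ccogp$ is an \emph{MC equivalence} if $\MCdg(g,A)$ is a quasi-equivalence for all $A\in\calgp$.
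\end{defi}

We allow degenerate test objects. They impose no condition on maps between nonzero (co)algebras, and they ensure that an MC equivalence to or from a degenerate object is an identity. Proposition \ref{prop:pi0} will show that our definition agrees with the one in \cite{BL}, which uses only isomorphism classes.

A \emph{twisted $A$-module} will always be finitely generated. It is a pair $(V,x)$ with $V$ finite dimensional and $x\in\MC(\End V\otimes A)$. We view it as the right module $V\otimes A$ with differential $D=1\otimes d+x$, so that $D^2m=-mh$. Twisted modules form a pretriangulated dg category $\Tw(A)$, and those with a given $V$ form the subcategory
\[\Tw_V(A)=\MCdg(\End V\otimes A).\]
If $x$ is block upper triangular for $V=V'\oplus V''$, we call the module an \emph{extension} of $M''=(V'',x'')$ by $M'=(V',x')$. It is the cone of a closed map $M''[-1]\to M'$. A twisted module is \emph{elementary} if it has a basis of the form $e,De$. Elementary modules exist over every curved algebra, and they are contractible via $De\mapsto e$, $e\mapsto0$.

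\section{Lifting MC elements}\label{sec:lift}

We prove two lifting statements. Both are essentially known, and we give short direct proofs which are valid in our generality.

\subsection{Square zero extensions}
Part (1) of the next lemma contains \cite[Theorem 6.1]{BL}.

\begin{lem}\label{lem:sqz}
Let $\pi:A\to B$ be a surjection of curved algebras whose kernel $L$ has $L^2=0$.
\begin{enumerate}
\item $\MCdg(\pi)$ is a fibration and reflects homotopy equivalences.
\item If ${}^yL^x$ is acyclic for all $x,y\in\MC(B)$, then $\MCdg(\pi)$ is an acyclic fibration.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\pi$ strict. Multiplication by a homotopy equivalence of $\MCdg(B)$ is a quasi-isomorphism on the twists of both $B$ and $L$. By the five lemma, multiplication by any closed lift is a quasi-isomorphism on the twists of $A$. By the Yoneda lemma such a lift is a homotopy equivalence.

Let $y\in\MC(B)$ and choose a lift $y'\in A^1$. Then $\omega=h+dy'+y'^2$ is a cycle in ${}^yL^y$. For $l\in L^1$, the element $y'+l$ is MC if and only if $\omega+Dl=0$. This proves (2).

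For (1), let $x\in\MC(A)$ and let $u:\pi x\to y$ be a homotopy equivalence. Choose a lift $u'$ of $u$ and put $\theta=du'+y'u'-u'x\in L^1$. Then $D\theta=\omega u$ in ${}^yL^{\pi x}$. Since right multiplication by $u$ is a quasi-isomorphism ${}^yL^y\to{}^yL^{\pi x}$, we can solve $\omega+Dl=0$. The element $\theta+lu$ is then a cycle. After adding a cycle to $l$ we may assume that $\theta+lu+Dm=0$ for some $m\in L^0$. Now $y'+l$ is MC and $u'+m:x\to y'+l$ is a closed lift of $u$.
\end{proof}

\subsection{The interval}
Let $I$ be the path algebra with idempotents $e_0,e_1$ and arrows $s=e_1se_0$, $t=e_0te_1$ of degree $1$, modulo the relation $tst=0$. It has basis $e_0,e_1,s,t,st,ts,sts$. We give it zero differential and the central curvature $-(st+ts)$. The MC element $s+t$ defines a morphism $\sigma:\kk\to I$, which is a section of both projections $\ev_0,\ev_1:I\to\kk$. Up to a twist, $I$ is the interval $I^3$ of \cite{BL}; compare \cite[Theorem 5.1]{CHL}.

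An MC element of $I\otimes A$ has the form
\[X=e_0\otimes x_0+e_1\otimes x_1+s\otimes u_X+t\otimes v_X+\cdots.\]
The components of the MC equation up to path length two say that $x_0$ and $x_1$ are MC elements and that $u_X:x_0\to x_1$ is a homotopy equivalence with inverse $v_X$.

\begin{lem}\label{lem:interval}
Let $A$ be a curved algebra.
\begin{enumerate}
\item The functor $\MCdg(I\otimes A)\to\MCdg(A\times A)$ is a fibration.
\item The map $\ev_0$ induces an acyclic fibration $\MCdg(I\otimes A)\to\MCdg(A)$.
\item Every homotopy equivalence in $\MCdg(A)$ is of the form $u_X$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $I'=I/(t)$. Both $I\to I'$ and $I'\to\kk\times\kk$ are square zero extensions, so (1) follows from Lemma \ref{lem:sqz}.

The functor in (2) has a section. Filter the kernel of $\ev_0$ by the ideals $(e_1)\supset(t)\supset(ts)\supset0$. The successive quotients have bases $\{e_1,s\}$, $\{t,st\}$ and $\{ts,sts\}$. The corresponding subquotients of $\Hom(X,Y)$ are, up to sign and shift, the cones of multiplication by $u_X$, $u_Y$ and $u_Y$. They are acyclic, which proves (2).

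The MC elements of $I'\otimes A$ are the triples $(x_0,x_1,u)$ with $u:x_0\to x_1$ closed of degree zero. The element $e_0\otimes1+e_1\otimes u$ is a closed morphism $(x_0,x_0,1)\to(x_0,x_1,u)$. If $u$ is a homotopy equivalence then so is this morphism, by Lemma \ref{lem:sqz}. Its source lifts to $I\otimes A$ via $\sigma$. Hence its target lifts too, by the same lemma.
\end{proof}

Since $\Hom(C,I\otimes A)=I\otimes\Hom(C,A)$, the maps $\sigma$, $\ev_0$ and $\ev_1$ become MC equivalences after tensoring with $A$, and $I\otimes A\to A\times A$ is a strong fibration.

\section{Structure theory and reduction to division algebras}\label{sec:structure}

In this section we show that MC equivalences and strong fibrations are detected by twisted modules. No splitting of the radical is needed, and this is why $\kk$ may be imperfect.

\subsection{Curved simple algebras}
A nonzero finite dimensional curved algebra is \emph{curved simple} if it has no curved ideals other than $0$ and itself. It is a \emph{curved division algebra} if all its nonzero homogeneous elements are invertible. The letter $\Delta$ will always denote a curved division algebra. When $G=\Z$, these are the ordinary finite dimensional division algebras in degree $0$, with $d=0$ and $h=0$.

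Let $R$ be a finite dimensional curved algebra and $M$ a maximal graded ideal. Following Orlov \cite{Orl}, put $M_-=\{m\in M:dm\in M\}$. This is the largest curved ideal inside $M$, and it contains $M^2$. Any maximal graded ideal containing $M^2$ equals $M$. Hence $M_-$ is a maximal curved ideal.

\begin{lem}\label{lem:minimal}
Let $\mathfrak a$ be a minimal nonzero curved ideal of $R$. Then either $\mathfrak a^2=0$, or $R=R/\mathfrak a\times S$ with $S$ curved simple. Consequently every surjection of finite dimensional curved algebras is a composite of square zero extensions and projections $R'\times S\to R'$ with $S$ curved simple.
\end{lem}
\begin{proof}
If $\mathfrak a^2\neq0$ then $\mathfrak a^2=\mathfrak a$. So $\mathfrak a$ is not contained in the graded radical, which is nilpotent, and some maximal graded ideal $M$ does not contain it. Minimality gives $\mathfrak a\cap M_-=0$ and maximality gives $\mathfrak a+M_-=R$. Take $S=R/M_-$. The last statement follows by induction on the dimension of the kernel.
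\end{proof}

\begin{lem}\label{lem:simple}
A curved simple algebra $S$ is of one of the following types.
\begin{enumerate}
\item[(a)] It contains a graded central element $\xi$ of degree $-1$ with $d\xi=1$ and $\xi^2=0$.
\item[(b)] It is isomorphic to $\End V\otimes\Delta$ for a curved division algebra $\Delta$.
\end{enumerate}
In case (a), every surjection $A\to B$ of curved algebras induces an acyclic fibration $\MCdg(S\otimes A)\to\MCdg(S\otimes B)$.
\end{lem}
\begin{proof}
Let $M$ be a maximal graded ideal. Then $M_-=0$, so $M^2=0$.

Suppose $M\neq0$. The curved ideal $M+dM$ is then all of $S$, so there is $m\in M^{-1}$ with $dm\in1+M$. Put $\xi=m(dm)^{-1}\in M$. Since $d^2m\in M$ and $M^2=0$, we have $d\xi=1$ and $\xi^2=0$. For $a\in S$, both $[\xi,a]$ and $d[\xi,a]=-[\xi,da]$ lie in $M$. So $[\xi,a]\in M_-=0$, and we are in case (a).

Suppose $M=0$. By the graded Wedderburn theorem, $S=\End V\otimes\Delta$ as a graded algebra, with $\Delta$ a graded division algebra. The matrix algebra $\End V$ is projective as a bimodule over itself. So the derivation $d:\End V\to S$ is inner, and after a twist it vanishes. Then $d$ preserves the graded centraliser $\Delta$ of $\End V$, and $h$ lies in this centraliser. This is case (b).

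In case (a), the identity of every object of $\MCdg(S\otimes A)$ is the boundary of $\xi$, so all morphism complexes are acyclic. If $z\in(S\otimes A)^1$ and $\omega=h+dz+z^2$, then $z-\xi\omega$ is MC. If $z$ lifts an MC element of $S\otimes B$, then $z-\xi\omega$ lifts the same element.
\end{proof}

\begin{lem}\label{lem:bimodule}
Let $f:A\to B$ be a map of curved algebras such that $\Tw(\Delta\otimes f)$ is quasi-fully faithful for all $\Delta$. Let $N$ be a finite dimensional curved bimodule over a finite dimensional curved algebra $R$, and let $x,y\in\MC(R\otimes A)$. Then ${}^y(N\otimes A)^x\to{}^{fy}(N\otimes B)^{fx}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By induction on dimension we may assume that $N$ is a simple curved bimodule. Let $S$ be the quotient of $R$ by the right annihilator of $N$. A minimal nonzero curved ideal $\mathfrak a\subset S$ satisfies $N\mathfrak a=N$, so it is a direct factor of $S$ by Lemma \ref{lem:minimal}. The complementary factor annihilates $N$ and so vanishes. Thus $S$ is curved simple. The complexes depend on $x$ only through its image $\bar x\in\MC(S\otimes A)$.

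In case (a) of Lemma \ref{lem:simple}, right multiplication by $\xi$ contracts both complexes. In case (b), we have $N\cong N_0\otimes V^*$ for a curved $(R,\Delta)$-bimodule $N_0$. Write $N_0=W\otimes\Delta$ as a graded right $\Delta$-module. The left action of $R$ and the differential of $N_0$ amount to a morphism $R\to\End W\otimes\Delta$, which takes $y$ to some $\bar y$. Naturally in $A$, the complex ${}^y(N\otimes A)^x$ is the complex of morphisms from $(V,\bar x)$ to $(W,\bar y)$ in $\Tw(\Delta\otimes A)$. The claim follows.
\end{proof}

\subsection{Detecting fibrations and equivalences}
For $i:C\to C'$ and $f:A\to B$, consider the functor
\[\langle i,f\rangle:\MCdg(C',A)\longrightarrow\MCdg(C,A)\times_{\MCdg(C,B)}\MCdg(C',B).\]

\begin{prop}\label{prop:corner}
Let $f$ be a surjection of curved algebras such that $\Tw_V(\Delta\otimes f)$ is a fibration (resp.\ an acyclic fibration) for all $V$ and $\Delta$. Then $\langle i,f\rangle$ is a fibration (resp.\ an acyclic fibration) for every injection $i$ of curved coalgebras.
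\end{prop}
\begin{proof}
The functors $\MCdg(-,A)$ and $\MCdg(-,B)$ take pushouts along injections, and transfinite composites of injections, to limits. So the class of injections $i$ satisfying the conclusion is closed under these operations. By adjoining finite dimensional subcoalgebras one at a time, we reduce to the case where $i$ is dual to a surjection $R'\to R$ of one of the two kinds in Lemma \ref{lem:minimal}.

If $R'=R\times S$, then $\langle i,f\rangle$ is the product of an identity functor with $\MCdg(S\otimes f)$. Lemma \ref{lem:simple} and the hypothesis give the conclusion.

If $R'\to R$ has square zero kernel $N$, then $\langle i,f\rangle$ is induced by the square zero extension
\[R'\otimes A\longrightarrow(R'\otimes A)/(N\otimes\ker f).\]
It is a fibration by Lemma \ref{lem:sqz}(1). In the acyclic case, $\Tw(\Delta\otimes f)$ is quasi-fully faithful, because $\Hom(X,Y)$ is a natural direct summand of $\End(X\oplus Y)$. By Lemma \ref{lem:bimodule} all twists of $N\otimes\ker f$ are acyclic, and Lemma \ref{lem:sqz}(2) applies.
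\end{proof}

\begin{theorem}\label{thm:recognition}\hfill
\begin{enumerate}
\item If $i$ is an injection of curved coalgebras, then $\MCdg(i,A)$ is a fibration for every curved algebra $A$.
\item A map $f$ of curved algebras is a strong fibration if and only if it is surjective and $\Tw_V(\Delta\otimes f)$ is a fibration for all $V$ and $\Delta$.
\item A map $f$ of nonzero curved algebras is an MC equivalence if and only if $\Tw_V(\Delta\otimes f)$ is a quasi-equivalence for all $V$ and $\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Proposition \ref{prop:corner} to $A\to0$.

The conditions on $\Tw_V$ in (2) and (3) are necessary, as one sees by taking $C=(\End V\otimes\Delta)^*$. A strong fibration is surjective because it is surjective on the endomorphisms of an elementary module. Sufficiency in (2) is Proposition \ref{prop:corner} applied to $0\to C$.

For sufficiency in (3), take $f:A\to B$ strict and form $P=A\times_B(I\otimes B)$ using $\ev_0$. Then $f$ factors as $A\to P\xrightarrow{p}B$, with $p$ given by $\ev_1$. The projection $P\to A$ is a pullback of $\ev_0$, so it induces an acyclic fibration on each $\MCdg(C,-)$. Hence its section $A\to P$ is an MC equivalence. The map $P\to A\times B$ is a pullback of $I\otimes B\to B\times B$, so $p$ is a strong fibration. Therefore each $\Tw_V(\Delta\otimes p)$ is an acyclic fibration. By Proposition \ref{prop:corner}, $p$ is an MC equivalence.
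\end{proof}

\section{Twisted modules over a cobar construction}\label{sec:cobar}

Fix a nonzero curved coalgebra $C$ and a curved division algebra $\Delta$, and put $\Lambda=C^*$ and $E=\Delta\otimes\Omega C$. We describe all twisted $E$-modules in terms of comodules. The length filtration on $E$ satisfies \eqref{eq:length}, and $F_0E=\Delta$. We write $\ell(a)$ for the least $n$ with $a\in F_nE$, and put $\ell(0)=-\infty$.

The \emph{rank} of a twisted $(\Delta\otimes A)$-module $(V,x)$ is the isomorphism class of the graded $\Delta$-module $V\otimes\Delta$. Ranks add in extensions. Isomorphic twisted $E$-modules have the same rank, as one sees by applying the graded algebra map $E\to\Delta$ which kills words of positive length.

\subsection{A Jordan--H\"older theorem}
A \emph{$(C,\Delta)$-module} is a finite dimensional curved $(\Lambda,\Delta)$-bimodule on which $\Lambda$ acts continuously. For $\Delta=\kk$ it is just a finite dimensional curved $C$-comodule. A $(C,\Delta)$-module structure on $N=V\otimes\Delta$ is the same as a continuous morphism $(\rho,b):\Lambda\to\End V\otimes\Delta$. It gives a twisted $E$-module
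\[\Phi N=(V,\;b+(\rho\otimes1)\tau).\]

\begin{lem}\label{lem:linear}
A twisted $E$-module $(V,x)$ is of the form $\Phi N$ if and only if $x\in\End V\otimes F_1E$.
\end{lem}
\begin{proof}
Any such $x$ is uniquely of the form $b+(\rho\otimes1)\tau$, with $\rho$ a continuous linear map such that $\rho(1)=1$. Apply $\rho\otimes1$ to the MC equation for $\tau$ and subtract the result from the MC equation for $x$. The components of length $2$, $1$ and $0$ of the difference say that $\rho$ is multiplicative, that $\rho d=(d+[b,-])\rho$, and that $\rho(h)=h+db+b^2$.
\end{proof}

The algebra $\gr E$ is $\Delta\otimes T(U)$ with $U=\bar C[-1]$. We consider modules over it which are graded by $G\times\mathbb R$, where the second degree is the length. The following lemma is a standard instance of Cohn's theory \cite{Cohn}.

\begin{lem}\label{lem:fir}
Every graded submodule $P$ of a finitely generated graded free right $\gr E$-module is graded free.
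\end{lem}
\begin{proof}
The resolution $0\to\gr E\otimes U\to\gr E\to\Delta\to0$ shows that $\Tor_2(-,\Delta)=0$. Hence $\Tor_1(P,\Delta)=0$. The length degrees of $P$ are bounded below. By the graded Nakayama lemma, homogeneous lifts of a $\Delta$-basis of $P\otimes_{\gr E}\Delta$ form a basis of $P$.
\end{proof}

\begin{theorem}\label{thm:JH}
Every twisted $E$-module is isomorphic to an iterated extension of elementary modules and of modules $\Phi N$ with $N$ a simple $(C,\Delta)$-module. The ranks of these modules add up to its rank.
\end{theorem}
\begin{proof}
Let $M\neq0$ be a twisted module. Given a homogeneous basis $e_1,\dots,e_r$, write $De_i=\sum_je_jx_{ji}$. Form the directed graph with an edge $i\to j$ of length $\ell(x_{ji})$ whenever $x_{ji}\neq0$; loops are allowed. Define the \emph{slope} $\mu$ of the basis to be the maximum of $1$ and the mean edge lengths of the simple cycles. Slopes lie in $\frac1{r!}\Z$ and are at least $1$, so we may choose a basis of minimal slope.

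There are real numbers $w_i$ such that
\begin{equation}\label{eq:weights}
\ell(x_{ji})+w_j-w_i\leq\mu\qquad\text{for all }i,j.
\end{equation}
Indeed, let $w_j$ be the minimum of $\sum(\mu-\ell)$ over all paths ending at $j$, including the empty path. The minimum exists because this sum is nonnegative on cycles. If $\mu=1$, the $w_i$ are integers.

We claim that $\mu=1$. Suppose that $\mu>1$, and filter $M$ by
\[F_aM=\bigoplus_ie_i\,F_{\lfloor a-w_i\rfloor}E,\qquad a\in\mathbb R.\]
By \eqref{eq:length} and \eqref{eq:weights}, $D$ takes $F_a$ into $F_{a+\mu}$. Let $\delta$ be the induced endomorphism of the graded free module $\gr M$. The differential of $E$ raises length by at most $1<\mu$, so $\delta$ is $\gr E$-linear. The operator $D^2=-(\cdot)h$ raises length by at most $2<2\mu$, so $\delta^2=0$.

By Lemma \ref{lem:fir} the image of $\delta$ is graded free. Hence $\gr M=K\oplus Q$ with $K=\ker\delta$, and both summands are graded free. Choose homogeneous bases of $K$ and $Q$ and lift them to $M$. The jumps of the filtration form a well-ordered set. So the lifts form a basis $e_i'$ of $M$, and they define the same filtration when $w_i'$ is taken to be the length degree of the symbol of $e_i'$. The matrix of $D$ in this basis again satisfies \eqref{eq:weights}, with equality exactly at the nonzero entries of $\delta$. Since $\delta K=0$ and $\delta Q\subset K$, equality can hold on an edge $i\to j$ only if $i$ belongs to $Q$ and $j$ belongs to $K$. No cycle consists entirely of such edges. Summing \eqref{eq:weights} around a cycle, we see that its mean length is less than $\mu$. This contradicts minimality and proves the claim.

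So $\mu=1$ and the $w_i$ are integers. Let $J$ be the set of indices at which $w_i$ is minimal. For $i\in J$, inequality \eqref{eq:weights} gives $x_{ji}\in F_1E$ if $j\in J$, and $x_{ji}\in F_0E=\Delta$ if $j\notin J$. There are two cases.

Suppose that $x_{ji}\neq0$ for some $i\in J$ and $j\notin J$. Then $x_{ji}$ is invertible, so replacing $e_j$ by $De_i$ gives another basis. The elements $e_i$ and $De_i$ span an elementary submodule.

Otherwise the $e_i$ with $i\in J$ span a submodule stable under $D$. It has the form $\Phi N$ by Lemma \ref{lem:linear}. A composition series of $N$ exhibits it as an iterated extension of modules of the required kind.

In both cases the quotient is a twisted module with fewer basis elements, and we conclude by induction on $r$.
\end{proof}

\subsection{Morphism complexes and the counit}
Suppose a complex $K$ has an exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ with $dF_n\subset F_{n+1}$. Its \emph{leading complex} is $\gr K$ with the induced differential $\gr_nK\to\gr_{n+1}K$.

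\begin{lem}\label{lem:leading}
A filtered chain map $K\to K'$ between such complexes is a quasi-isomorphism if it induces a quasi-isomorphism of leading complexes.
\end{lem}
\begin{proof}
Filter the cone by $F_nK'\oplus F_{n+1}K$. Its leading complex is acyclic, so a cycle in $F_n$ is homologous to a cycle in $F_{n-1}$. Since $F_{-2}=0$, every cycle is a boundary.
\end{proof}

Let $N_1$ and $N_2$ be $(C,\Delta)$-modules, and let $H$ be the graded $\Lambda$-bimodule $\Hom_\Delta(N_1,N_2)$. The complex
\[\Hom(\Phi N_1,\Phi N_2)=H\otimes\Omega C\]
is the usual cobar complex, totalised by direct sums. We denote its cohomology by $\Ext_C(N_1,N_2)$. Filter it by length. Only the comultiplication of $C$ and the two actions of $\Lambda$ contribute to the leading differential. The leading complex is therefore, up to signs, the normalised continuous Hochschild complex of the graded algebra $\Lambda$ with coefficients in $H$.

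\begin{theorem}\label{thm:counit}
For every $A\in\calgp$, the counit $\epsilon:\Omega\check BA\to A$ is an MC equivalence.
\end{theorem}
\begin{proof}
We may assume that $A$ is nonzero. Put $C=\check BA$, and take for $c_0$ the augmentation of the free pseudocompact algebra $\Lambda$. We check the condition of Theorem \ref{thm:recognition}(3). An object of $\Tw_V(\Delta\otimes A)$ is a morphism $\Omega((\End V\otimes\Delta)^*)\to A$, and it factors through $\epsilon$ by adjunction. So it remains to show that $\Tw(\Delta\otimes\epsilon)$ is quasi-fully faithful. Extensions give short exact sequences of morphism complexes, and elementary modules are contractible. By Theorem \ref{thm:JH} it therefore suffices to treat modules $\Phi N_1$ and $\Phi N_2$.

The map in question is $H\otimes\Omega C\to H\otimes A$. Filter the target by $F_0=H\otimes1$ and $F_1=H\otimes A$. Its leading complex is $H\to H\otimes\bar A$. The map of leading complexes is the identity on $0$-cochains, restricts $1$-cochains to the generators of $\Lambda$, and kills higher cochains. As $\Lambda$ is free, restriction identifies continuous derivations $\Lambda\to H$ with $H\otimes\bar A$, and $\Lambda$ has a free bimodule resolution of length one \cite[Propositions 2.2 and 2.4]{GL}. Thus the Hochschild cohomology vanishes above degree one, and the map of leading complexes is a quasi-isomorphism. Apply Lemma \ref{lem:leading}.
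\end{proof}

\section{Maurer--Cartan equivalences}\label{sec:MC}

We now compare the MC equivalences on the two sides, and describe those of coalgebras intrinsically. All (co)algebras in this section are nonzero.

\subsection{Homotopy classes of maps}
Call two maps $A'\to A$ \emph{homotopic} if they are the two ends of a map $A'\to I\otimes A$. By Lemma \ref{lem:interval}, two maps $\Omega C\to A$ are homotopic if and only if they are isomorphic in $H^0\MCdg(C,A)$. Write $[\Omega C,A]$ for the set of homotopy classes. Homotopy is compatible with composition on both sides, so the algebras $\Omega C$ and the homotopy classes of maps between them form a category $\mathcal H$.

A map homotopic to an identity is an MC equivalence, since $\ev_0$ and $\ev_1$ are. Quasi-equivalences satisfy two-out-of-six. Hence any map which is invertible in $\mathcal H$ is an MC equivalence.

\begin{prop}\label{prop:pi0}\hfill
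\begin{enumerate}
\item A map $f$ of algebras is an MC equivalence if and only if $[\Omega C,f]$ is bijective for all $C$.
\item For a map $g$ of coalgebras, the following are equivalent: (a) $g$ is an MC equivalence; (b) $[\Omega g,A]$ is bijective for all $A$; (c) $\Omega g$ is an MC equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), necessity is clear. If each $[\Omega C,f]$ is bijective, then by Theorem \ref{thm:counit} the same holds for $\Omega\check Bf$. By the Yoneda lemma $\Omega\check Bf$ is invertible in $\mathcal H$. It is therefore an MC equivalence, and so is $f$.

In (2), the Yoneda lemma shows that each of (b) and (c) is equivalent to the invertibility of $\Omega g$ in $\mathcal H$. Clearly (a) implies (b). Assume (b). For all $D$ and $A$ the map
\[[\Omega D,\Hom(g,A)]\cong[\Omega g,\Hom(D,A)]\]
is bijective. By (1), $\Hom(g,A)$ is an MC equivalence. Testing it against $\kk$ gives (a).
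\end{proof}

\subsection{An intrinsic description}
Put $\mathrm D(C,\Delta)=H^0\Tw(\Delta\otimes\Omega C)$, and regard $(C,\Delta)$-modules as objects of it via $\Phi$. By Theorem \ref{thm:JH} they generate it as a triangulated category. For $\Delta=\kk$, it follows from \cite[Theorem 6.7]{Pos} that this is the triangulated subcategory of the coderived category of $C$ generated by the finite dimensional comodules. Elementary modules are zero objects of $\mathrm D(C,\Delta)$, and serve only to adjust ranks.

\begin{theorem}\label{thm:intrinsic}
A map $g:C\to C'$ is an MC equivalence if and only if the following hold for every curved division algebra $\Delta$.
\begin{enumerate}
\item $\Ext_C(N_1,N_2)\to\Ext_{C'}(N_1,N_2)$ is bijective for all simple $(C,\Delta)$-modules $N_1$ and $N_2$.
\item Every simple $(C',\Delta)$-module is isomorphic in $\mathrm D(C',\Delta)$ to an iterated extension of $(C,\Delta)$-modules and elementary modules whose ranks add up to its rank.
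\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:JH}, condition (1) says that $F=\Tw(\Delta\otimes\Omega g)$ is quasi-fully faithful. Assume this. Call an object of the target \emph{good} if it is homotopy equivalent to the image of an object of the same rank. By Proposition \ref{prop:pi0} and Theorem \ref{thm:recognition}, we must show that (2) holds if and only if all objects are good.

Elementary modules are good. An extension of good objects is good: its connecting morphism lifts along $F$ up to homotopy, and the cone of the lift has the right rank. By Theorem \ref{thm:JH} for $C'$, all objects are good if and only if the simple $(C',\Delta)$-modules are. By Theorem \ref{thm:JH} for $C$, this is condition (2).
\end{proof}

\begin{rem}
Let $G=\Z$ and let $\kk$ be algebraically closed, so that $\Delta=\kk$. Write $\dim V=\sum_i(\dim V^i)t^i$. Condition (2) says that each simple $C'$-comodule $N$ is, in the coderived category, an iterated extension of $C$-comodules $N_1,\dots,N_m$ with
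\[\dim N-\textstyle\sum_a\dim N_a\in(1+t)\,\N[t^{\pm1}].\]
For maps of conilpotent coalgebras this is automatic. For maps of pointed curved coalgebras it says that every one dimensional $C'$-comodule is isomorphic in the coderived category to a one dimensional $C$-comodule. We recover the weak equivalences of \cite{Pos} and \cite{HL} respectively.
\end{rem}

\section{The MC model structures}\label{sec:model}

We can now prove global Koszul duality over an arbitrary field.

\begin{theorem}\label{thm:model}
Let $\kk$ be any field and let $G$ be $\Z$ or $\Z/2m$.
\begin{enumerate}
\item $\ccogp$ is a left proper combinatorial monoidal model category. Its weak equivalences are the MC equivalences, and its cofibrations are the injections together with the maps to $*$. Every object is cofibrant.
\item $\calgp$ is a right proper combinatorial model category, enriched over $\ccogp$ as a model category. Its weak equivalences are the MC equivalences, and its fibrations are the strong fibrations. Every object is fibrant.
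\item The adjunction $\Omega\dashv\check B$ is a Quillen equivalence.
\end{enumerate}
\end{theorem}

\subsection{Coalgebras}
\begin{proof}[Proof of Theorem \ref{thm:model}(1)]
We use Smith's theorem \cite[Proposition 2.2]{Bar}. A set $\mathcal I$ of maps in a locally presentable category and a class $\mathcal W$ determine a combinatorial model structure under the following conditions: $\mathcal W$ is accessible, accessibly embedded, closed under retracts and satisfies two-out-of-three; the $\mathcal I$-injective maps lie in $\mathcal W$; and the $\mathcal I$-cofibrations in $\mathcal W$ are closed under pushout and transfinite composition.

Let $\mathcal W$ be the class of MC equivalences. Let $\mathcal I$ consist of $0\to *$ and the injections between finite dimensional curved coalgebras. The $\mathcal I$-cofibrations are then as stated. Closure of $\mathcal W$ under retracts and two-out-of-three is clear.

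By Theorem \ref{thm:recognition}, MC equivalences in $\calgp$ are detected by a set of functors: the $\Tw_V(\Delta\otimes-)$, together with $\MCdg(*,-)$ to detect the zero algebra. These preserve filtered colimits. Weak equivalences in a combinatorial model category are accessible and accessibly embedded, and this property passes to inverse images under accessible functors \cite[Corollaries A.2.6.5 and A.2.6.6]{Lur}. So it holds for MC equivalences of algebras. By Proposition \ref{prop:pi0} it holds for their inverse image $\mathcal W$ under $\Omega$.

Let $p:X\to Y$ be $\mathcal I$-injective. It has a section $j$. If $X$ or $Y$ is degenerate, this forces $p$ to be an identity. Otherwise, lifting against the injection $X\sqcup X\to X\otimes I^*$ gives a map $X\otimes I^*\to X$ with ends $\id$ and $jp$. The two end inclusions are MC equivalences by Lemma \ref{lem:interval}. Hence $jp\in\mathcal W$, and since $pj=\id$ we get $p\in\mathcal W$.

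A cofibration in $\mathcal W$ is either an identity or an injection $i$ of nonzero coalgebras. By Theorem \ref{thm:recognition}(1), such an injection lies in $\mathcal W$ exactly when each $\MCdg(i,A)$ is an acyclic fibration. This condition is stable under pushout and transfinite composition; a pushout along a map to $*$ is an identity. Smith's theorem now applies. All objects are cofibrant, so the model structure is left proper.

The pushout-product $i\square j$ of two injections is an injection, as for vector spaces. If one of the two cofibrations has target $*$, then $i\square j$ has target $*$ or is the identity of $0$. So $i\square j$ is always a cofibration. If $i$ is acyclic then so is each $i\otimes D$, because $\MCdg(i\otimes D,A)\cong\MCdg(i,\Hom(D,A))$. By stability under pushout and two-out-of-three, $i\square j$ is then acyclic. The unit is cofibrant, so the model structure is monoidal.
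\end{proof}

\subsection{Algebras}
\begin{lem}\label{lem:fibrations}
A map $f:A\to B$ in $\calgp$ is a strong fibration if and only if $\check Bf$ is a fibration.
\end{lem}
\begin{proof}
Both conditions hold if $A=\varnothing$, so assume otherwise. The map $\check Bf$ has the right lifting property against $i$ if and only if $\langle i,f\rangle$ is surjective on objects.

Let $f$ be a strong fibration and let $i$ be an acyclic cofibration of nonzero coalgebras. Then $\langle i,f\rangle$ is a fibration by Proposition \ref{prop:corner}. It is a quasi-equivalence because $\MCdg(i,A)$ and $\MCdg(i,B)$ are acyclic fibrations. So it is surjective on objects.

Conversely, let $\check Bf$ be a fibration and let $C$ be nonzero. By Lemma \ref{lem:interval}(3), lifting against the acyclic cofibration $C\to C\otimes I^*$ given by $\ev_0$ shows that $\MCdg(C,f)$ is an isofibration on $H^0$. Next, let $J=\kk\oplus\kk a\oplus\kk\,da$ be the square zero extension of $\kk$ by an acyclic complex, with $a$ of any chosen degree. The injection $C\to C\otimes J^*$ is an MC equivalence by Lemma \ref{lem:sqz}(2). An MC element of $J\otimes\Hom(C,B)$ consists of an MC element of $\Hom(C,B)$ and an arbitrary element of degree $-|a|$, namely the coefficient of $da$. Lifting against these injections shows that $\MCdg(C,f)$ is surjective on morphism complexes.
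\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}(2) and (3)]
By Proposition \ref{prop:pi0} and Theorem \ref{thm:counit}, $f$ is an MC equivalence if and only if $\check Bf$ is. In view of Lemma \ref{lem:fibrations}, we must show that the model structure transfers along $\Omega\dashv\check B$. For locally presentable categories, Quillen's path object argument \cite[2.5--2.6]{BM} gives this if all objects are fibrant and have functorial path objects. Every map $A\to0$ is a strong fibration, and $A\to I\otimes A\to A\times A$ is a path object by Lemma \ref{lem:interval}. For $A=\varnothing$ we use the constant one. The transferred structure is combinatorial, and it is right proper since all objects are fibrant.

Let $i:C\to C'$ and $j$ be cofibrations of coalgebras, and let $f:A\to B$ be a fibration. The map
\[\Hom(C',A)\to\Hom(C,A)\times_{\Hom(C,B)}\Hom(C',B)\]
lifts against $\Omega j$ if and only if $f$ lifts against $\Omega(j\square i)$. So the enrichment axiom follows from part (1).

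Finally, $\Omega$ is left Quillen, it reflects weak equivalences, and the counit is a weak equivalence. Since all coalgebras are cofibrant, this proves (3).
\end{proof}

\begin{rem}\label{rem:ring}
Theorem \ref{thm:recognition}(1), which is a consequence of the enrichment axiom, fails over $\Z$, even for split injections of finite free coalgebras. Consider the surjection
\[\Z[x]/(x(x-1)(x-4))\longrightarrow\Z[x]/(x(x-1)).\]
Every lift of the unit $1-2x$ takes a value $-7+12c$ at $x=4$, so no lift is a unit. The induced functor on $\MCdg$ is therefore not a fibration.
\end{rem}

\section{Ranked dg categories}\label{sec:ranked}

In this section $G=\Z$. We show that the only constraints on the twisted modules of a curved algebra and their ranks are the evident ones, and that these data recover the algebra up to MC equivalence.

\subsection{The classification theorem}
Fix a set $\DD$ of pairwise nonisomorphic finite dimensional \emph{separable} division algebras, with $\kk\in\DD$. All $(\Delta',\Delta)$-bimodules with $\Delta,\Delta'\in\DD$ are then semisimple. Ranks are identified with graded dimensions in $\N[t^{\pm1}]$.

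\begin{defi}
A \emph{weighted dg category} is a nonempty small dg category $\cD$ in which every object $X$ is given an algebra $\Delta_X\in\DD$, an embedding of unital algebras $\Delta_X\to Z^0\cD(X,X)$, and a nonzero \emph{rank} $|X|\in\N[t^{\pm1}]$. Morphisms are dg functors preserving these data. We write $\cD_\Delta$ for the dg category of objects with $\Delta_X=\Delta$ and of maps commuting with $\Delta$.

A morphism $\cD\to\cD'$ is an \emph{equivalence} if it is quasi-fully faithful, and every object of each $\cD'_\Delta$ is isomorphic in $H^0\cD'_\Delta$ to the image of an object of the same rank.
\end{defi}

By separability, a quasi-fully faithful morphism is quasi-fully faithful on each $\cD_\Delta$. It follows that equivalences satisfy two-out-of-three.

\begin{defi}
A weighted dg category $\cD$ is \emph{ranked} if the following hold for all $\Delta,\Delta'\in\DD$.
\begin{enumerate}
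\item[(R1)] $\cD_\Delta$ is pretriangulated, and $H^0\cD_\Delta$ has a zero object of rank $1+t$. Each object $X$ has shifts $X[\pm1]$ of ranks $t^{\mp1}|X|$. Each closed map $X\to Y$ of degree zero has a cone of rank $|Y|+t^{-1}|X|$.
\item[(R2)] Let $X\in\cD_\Delta$ and let $N$ be a nonzero finite dimensional $(\Delta',\Delta)$-bimodule in degree zero. Then there are $X'\in\cD_{\Delta'}$ of rank $(\dim_{\Delta'}N)|X|$ and a bimodule map $u:N\to Z^0\cD(X,X')$ inducing quasi-isomorphisms $\cD(X',Y)\to\Hom_{\Delta^\op}(N,\cD(X,Y))$ for all $Y$.
\end{enumerate}
\end{defi}

Condition (R2) asks for a tensor product $N\otimes_\Delta X$ of the expected rank. When $\DD=\{\kk\}$ it follows from (R1).

For each $\Delta\in\DD$ and each nonzero $p\in\N[t^{\pm1}]$, fix a graded left $\Delta$-module $P_{\Delta,p}$ of dimension $p$. For a nonzero curved algebra $A$, let $\Tw_\DD(A)$ have as objects the triples $(\Delta,p,x)$ with $x\in\MC(\End_\Delta(P_{\Delta,p})\otimes A)$. Its morphisms are those between the twisted $A$-modules $(P_{\Delta,p},x)$. Then $\Tw_\DD(A)_\Delta$ consists of the nonzero twisted $(\Delta^\op\otimes A)$-modules, and $\Tw_\DD(A)$ is ranked. Call $f$ a \emph{$\DD$-equivalence} if $\Tw_\DD(f)$ is an equivalence.

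\begin{theorem}\label{thm:ranked}
The functor $\Tw_\DD$ induces an equivalence of $\infty$-categories
\[\{\text{nonzero curved algebras}\}[\DD\text{-equivalences}^{-1}]\;\simeq\;\{\text{ranked dg categories}\}[\text{equivalences}^{-1}].\]
If $\kk$ is perfect and $\DD$ represents all finite dimensional division algebras, then the $\DD$-equivalences are precisely the MC equivalences.
\end{theorem}

The last sentence is Theorem \ref{thm:recognition}(3). For the first we construct an inverse functor.

\subsection{The inverse functor}
Let $\cD$ be a weighted dg category. Let $R\subset\cD$ be the subcategory with the same objects, with $R(X,X)=\Delta_X$ and no other morphisms. Put $\bar\cD=\cD/R$. An \emph{$A_\infty$-morphism} $\cD\to\cD'$ of weighted dg categories is an $A_\infty$-functor $F$ with the following properties: it preserves $\Delta_X$ and $|X|$; its components $F_n$ are $R$-bimodule maps defined on $\cD^{\otimes_Rn}$; $F_1$ is the identity on $R$; and for $n\geq2$, $F_n$ vanishes whenever an argument lies in $R$.

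By separability we may choose an $R$-bimodule retraction $\cD\to R$. We read the bar and cobar constructions of \cite[\S6.1]{Pos} in the monoidal category of $R$-bimodules, as in \cite[\S3]{HL}. They make
\[B=\bigoplus_{n\geq0}B_n,\qquad B_n=\bar\cD[1]^{\otimes_Rn},\]
into a curved coalgebra in $R$-bimodules, whose differential and curvature vanish on $B_0=R$. The $A_\infty$-morphisms with a given map on objects are the MC elements of $\Hom_{R\text{-}R}(B,\cD')$ that vanish on $B_0$. They are corepresented by the cobar construction
\[U\cD=T_R(B_{\geq1}[-1]),\]
which is a weighted dg category with the same objects as $\cD$. By this universal property $U$ is a functor, and the identity of $\cD$ gives a natural morphism $q:U\cD\to\cD$.

\begin{lem}\label{lem:U}
The morphism $q$ is an equivalence. If $\cD$ is ranked then so is $U\cD$.
\end{lem}
\begin{proof}
The first component $\iota:\cD(X,Y)\to U\cD(X,Y)$ of the universal $A_\infty$-morphism is a section of $q$ by chain maps of bimodules. Filter $U\cD$ by word length, and $\cD$ by $F_0=R$ and $F_1=\cD$. The leading complex of $U\cD$ is the cobar complex of the graded tensor coalgebra $B$. Its part with $n\geq2$ letters is $B_n$ tensored with the $(n-1)$st tensor power of an acyclic complex of dimension two. So its cohomology is $R\oplus\bar\cD$, and $\iota$ is a quasi-isomorphism by Lemma \ref{lem:leading}. Condition (R1) is invariant under equivalences, and for (R2) we use the map $\iota u$.
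\end{proof}

Write $P_X=P_{\Delta_X,|X|}$. Let $\mathcal E$ be the graded category with $\mathcal E(X,Y)=\Hom(P_X,P_Y)$; it contains $R$. The convolution algebra $\Lambda=\Hom_{R\text{-}R}(B,\mathcal E)$ is the dual of the nonzero curved coalgebra
\[C=\bigoplus_{X,Y}P_Y^*\otimes_{\Delta_Y}B(X,Y)\otimes_{\Delta_X}P_X.\]
We define $L\cD=\Omega C$.

For any $A$ we have $\Hom(C,A)=\Hom_{R\text{-}R}(B,\mathcal E\otimes A)$. The restriction of an MC element to $B_0$ is a family of MC elements $x_X\in\End_{\Delta_X}(P_X)\otimes A$. The rest of the MC equation says that its restriction to $B_{\geq1}$ is an $A_\infty$-morphism $\cD\to\Tw_\DD(A)$ with these values on objects. Hence
\begin{equation}\label{eq:L}
\calgp(L\cD,A)\cong\{\text{morphisms }U\cD\to\Tw_\DD(A)\},
\end{equation}
naturally in $A$. By the Yoneda lemma $L$ is a functor, and there is a natural morphism $\eta:U\cD\to\Tw_\DD(L\cD)$.

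Write $\Lambda=\prod_n\Lambda_n$ according to the decomposition of $B$. By Morita theory, the graded algebra $\Lambda$ is the completed tensor algebra of $\Lambda_1$ over
\[\Lambda_0=\prod_X\End_{\Delta_X}(P_X).\]
The ideal $\Lambda_{\geq1}$ is curved, and the quotient $\Lambda_0$ has zero differential and curvature. The object $\eta X$ is $\Phi P_X$, where $\Lambda$ acts on $P_X$ through $\Lambda_0$.

\begin{prop}\label{prop:eta}
The morphism $\eta$ is quasi-fully faithful. If $\cD$ is ranked, it is an equivalence.
\end{prop}
\begin{proof}
By Lemma \ref{lem:U}, the first claim amounts to showing that
\[\eta\iota:\cD(X,Y)\longrightarrow\Hom(P_X,P_Y)\otimes\Omega C\]
is a quasi-isomorphism. This map respects the filtrations, and the leading complex of the source is $R(X,Y)\oplus\bar\cD(X,Y)$ with zero differential. The leading complex of the target computes $\Ext^*(P_X,P_Y)$ for discrete modules over the graded algebra $\Lambda$. Since $\Lambda$ is a completed tensor algebra over the semisimple algebra $\Lambda_0$, these groups vanish above degree one. In degrees zero and one they are
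\[\Hom_{\Lambda_0}(P_X,P_Y)=R(X,Y),\qquad\Hom^{\mathrm{cont}}_{\Lambda_0}(\Lambda_1\hat\otimes_{\Lambda_0}P_X,P_Y)=\bar\cD(X,Y)[1].\]
In the second identification, $f\in\bar\cD(X,Y)$ corresponds to the derivation of $\Lambda$ given by evaluation at $f\in B_1$. This is the symbol of $\eta\iota(f)$, while $\eta\iota$ is the identity on $R$. Lemma \ref{lem:leading} proves the first claim.

Now let $\cD$ be ranked, and replace it by $U\cD$ in conditions (R1) and (R2). Fix $\Delta\in\DD$. Call a nonzero twisted $(\Delta^\op\otimes\Omega C)$-module \emph{good} if it is homotopy equivalent to $\eta X$ for an object $X$ of $(U\cD)_\Delta$ of the same rank. By (R1) and the first claim, elementary modules are good, and good modules are closed under shifts and extensions. By Theorem \ref{thm:JH}, it remains to show that $\Phi M$ is good for every simple $(C,\Delta^\op)$-module $M$.

The curved ideal $\Lambda_{\geq1}$ acts nilpotently on $M$, so it acts by zero. Then $M$ is a complex of $\Lambda_0\otimes\Delta$-modules, and by simplicity its differential vanishes. By Morita theory $M$ is a shift of $N\otimes_{\Delta_X}P_X$, for some $X$ and some simple $(\Delta,\Delta_X)$-bimodule $N$. So $\Phi M$ is a shift of $N\otimes_{\Delta_X}\eta X$. Taking $\Delta=\kk$, we see in particular that the objects $\eta Y$ generate $H^0\Tw(\Omega C)$ as a triangulated category.

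Choose $X'$ and $u$ as in (R2). They give a closed $\Delta$-linear map
\[\phi:N\otimes_{\Delta_X}\eta X\longrightarrow\eta X'\]
between modules of the same rank. By (R2) and the first claim, $\Hom_{\Omega C}(\phi,\eta Y)$ is a quasi-isomorphism for all $Y$. Hence the cone of $\phi$ is contractible over $\Omega C$. Averaging a contraction by a separability idempotent of $\Delta$ makes it $\Delta$-linear. Thus $\Phi M$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranked}]
For ranked $\cD$, Lemma \ref{lem:U} and Proposition \ref{prop:eta} give natural equivalences of ranked dg categories
\[\cD\xleftarrow{\ q\ }U\cD\xrightarrow{\ \eta\ }\Tw_\DD(L\cD).\]
In particular $L$ takes equivalences to $\DD$-equivalences. For a nonzero curved algebra $A$, the morphism $q:U\Tw_\DD(A)\to\Tw_\DD(A)$ corresponds under \eqref{eq:L} to a natural map $\epsilon:L\Tw_\DD(A)\to A$ with $\Tw_\DD(\epsilon)\circ\eta=q$. By two-out-of-three, $\epsilon$ is a $\DD$-equivalence. So both composites of $L$ and $\Tw_\DD$ are connected to the identity by natural weak equivalences. The two functors therefore induce inverse equivalences of the localised $\infty$-categories.
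\end{proof}

\subsection{Morita theory of the second kind}
A map $f$ of curved algebras is a II-Morita equivalence in the sense of \cite[\S8]{BL} exactly when $\Tw(f)$ is a Morita equivalence of dg categories.

\begin{cor}\label{cor:morita}
Over any field, $\Tw$ identifies the localisation of nonzero curved algebras at the {\normalfont II}-Morita equivalences with the $\infty$-category of small dg categories up to Morita equivalence.
\end{cor}
\begin{proof}
Take $\DD=\{\kk\}$. Equivalences of ranked dg categories are Morita equivalences. So the natural maps in the last proof also identify the localisation in question with that of ranked dg categories at the Morita equivalences. It remains to show that forgetting ranks is an equivalence on these localisations.

For a dg category $\mathcal T$, let $\mathcal T\to\hat{\mathcal T}$ be a functorial pretriangulated and idempotent complete hull. Let $K$ be a nonzero acyclic dg algebra, viewed as a dg category. Taking the product with $K$ makes identities nonzero and does not change the quasi-equivalence type. Let $\mathrm r\mathcal T$ have as objects the pairs $(X,p)$ with $X\in\hat{\mathcal T}$ and $0\neq p\in\N[t^{\pm1}]$. Give it the morphisms of $\hat{\mathcal T}\times K$ and put $|(X,p)|=p$. It is ranked, and $\mathcal T\to\hat{\mathcal T}\leftarrow\mathrm r\mathcal T$ are natural Morita equivalences. For ranked $\cD$, the assignment $X\mapsto(X,|X|)$ gives natural Morita equivalences of ranked dg categories $\cD\leftarrow\cD\times K\to\mathrm r\cD$. Hence $\mathrm r$ is inverse to forgetting ranks.
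\end{proof}

\begin{rem}
By To\"en's theorem \cite{Toe}, morphisms in this localisation are described by bimodules. This is the homotopy category anticipated in \cite[Remark 8.5]{BL}; we have not constructed a model structure presenting it on curved algebras. The proof also shows why II-Morita equivalence is coarser than MC equivalence. For $\DD=\{\kk\}$, the algebra $L(\mathrm r\kk)$ is II-Morita equivalent to $\kk$, but it has a contractible twisted module of rank one and $\kk$ does not.
\end{rem}

\end{document}
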